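\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
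\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Representation varieties as quadric bundles]{On $\SL_2$ representation varieties of surfaces as quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The representations of the fundamental group of a closed orientable surface in $\GL_n$ form a rational variety, but for $\SL_2$ the same method only gives unirationality.
We show that, in every genus $g\geq 2$, the $\SL_2$ representation variety is birational over $\Q$ to a bundle of quadrics of dimension $2g-1$ over an affine space, in which $2g-2$ diagonal coefficients are independent coordinates on the base.
The same construction applies to non-orientable surfaces, and over $\C$ the birational type depends only on the Euler characteristic.
We deduce weak approximation and triviality of $R$-equivalence over fields whose $u$-invariant is small compared with the genus, as well as universal triviality of unramified cohomology modulo $2$ in every degree $n$ with $2^n\leq 2g-4$.
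The proof turns a representation into a polygon inscribed in a quadric threefold, and the polygon into a single matrix polynomial.
We do not decide whether these varieties are stably rational.
\end{abstract}

\maketitle

\section{Introduction}

Spaces of local systems on a punctured surface are usually studied through rational coordinates, which are built from invariant flags at the punctures. A closed surface offers no such flags, and even in rank two little is known about the function field of its space of local systems.

Let $\Sigma$ be a closed connected surface of negative Euler characteristic and put
\begin{equation*}
m=2-\chi(\Sigma)\geq 3.
\end{equation*}
If $\Sigma$ is orientable of genus $g$, so that $m=2g$, we consider the variety
\begin{equation*}
\cR(\Sigma)=\Hom(\pi_1(\Sigma),\SL_2)=\left\{(A_1,B_1,\dots,A_g,B_g)\in\SL_2^{2g} : [A_1,B_1]\cdots[A_g,B_g]=I\right\}.
\end{equation*}
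If $\Sigma$ is non-orientable, then
\begin{equation*}
\Hom(\pi_1(\Sigma),\SL_2)=\left\{(D_1,\dots,D_m)\in\SL_2^m : D_1^2\cdots D_m^2=I\right\},
\end{equation*}
and $\cR(\Sigma)$ denotes the irreducible component containing the trivial representation, which is unique by Proposition \ref{prop:dictionary}. In both cases $\cR(\Sigma)$ is defined over $\Q$ and has dimension $3m-3$.

\begin{problem}\label{main:problem}
Describe the birational type of $\cR(\Sigma)$. In particular, is it stably rational?
\end{problem}

We give an explicit birational normal form of $\cR(\Sigma)$ for every $\Sigma$. This falls short of answering the question about stable rationality. It does show that two standard obstructions, $R$-equivalence over fields of a given transcendence degree over $\C$ and unramified cohomology modulo $2$ in a given degree, vanish for all but finitely many surfaces.

\subsection{Background}

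Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC} proved that, for orientable $\Sigma$, the variety $\Hom(\pi_1(\Sigma),\GL_n)$ is rational over $\Q$, and that $\Hom(\pi_1(\Sigma),\SL_n)$ is absolutely irreducible and unirational over $\Q$. Non-orientable surfaces were treated in \cite{BC}. These are the closest earlier results known to us. The difference between the two groups comes from the last step of the parametrisation, in which one chooses a matrix conjugating one given matrix to another. For $\GL_n$ this is a linear problem, while for $\SL_2$ it is a conic. For punctured surfaces, rational coordinates on spaces of framed local systems were constructed by Fock and Goncharov \cite{FG}. A relation between $\SL_2$ character varieties and configurations of points on the three-dimensional sphere is developed by Fan and Whang \cite{FW}.

Two rational points of a projective variety over a field $k$ are \emph{$R$-equivalent} if they are joined by a chain of images of $\PP^1(k)$ under $k$-morphisms. In characteristic zero the set of $R$-equivalence classes is a birational invariant of smooth projective varieties \cite[Prop.~10]{CTS}. A smooth projective stably rational variety has a single class over every field, satisfies weak approximation, and has only constant unramified cohomology, see \cite{CT95}. These properties can fail for geometrically rational or unirational varieties, and conic and quadric bundles are among the main sources of examples \cite{AM,CTO,STZ}.

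Our main tool is the factorisation of a polynomial loop into factors of degree one, removed one at a time. This idea is classical and goes back to the Schur algorithm. The form used here is close to the product decompositions of quantum signal processing \cite{LYC,Haah}, which also combine it with the Fej\'er--Riesz factorisation.

\subsection{Main results}

Throughout, $k$ is a field of characteristic zero. Our first result is the normal form.

\begin{maintheorem}[Normal form]\label{mainthm:normalform}
The variety $\cR(\Sigma)$ is birational over $\Q$ to the quadric bundle
\begin{equation}\label{eq:normalform}
h_1v_1^2+\dots+h_{m-2}v_{m-2}^2+f_1w_1^2+f_2w_2^2=f_0
\end{equation}
over the affine space with coordinates $(h_1,\dots,h_{m-2},t_1,\dots,t_m)$, for certain nonzero $f_0,f_1,f_2\in\Q(h,t)$.
If $\Sigma$ and $\Sigma'$ have the same Euler characteristic, then $\cR(\Sigma)$ and $\cR(\Sigma')$ are birational over $\Q(\sqrt{-1})$.
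\end{maintheorem}

Before diagonalisation, the quadric is given by the closed formula \eqref{eq:quadric}.

Let $\overline{\cR}$ be a smooth projective model of $\cR(\Sigma)$ over $\Q$. We write $u(k)$ for the supremum of the dimensions of anisotropic quadratic forms over $k$.

\begin{maintheorem}[Rational points]\label{mainthm:points}
There is a dense open subset $\cU\subset\overline{\cR}$, defined over $\Q$, such that the following hold for every field $k$.
\begin{enumerate}
\item If $u(k)\leq m$, then $\overline{\cR}(k)$ is dense in $\prod_{v\in S}\overline{\cR}(k_v)$ for every finite set $S$ of inequivalent nontrivial absolute values of $k$.
\item If $u(k(t))\leq m$, then every finite subset of $\overline{\cR}(k)$ lies in the image of $\PP^1(k)$ under a morphism $\PP^1_k\to\overline{\cR}_k$.
\item If $u(k)\leq m-4$, then any two points of $\cU(k)$ are $R$-equivalent on $\overline{\cR}_k$.
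\end{enumerate}
\end{maintheorem}

For example, a field of transcendence degree $n$ over $\C$ has $u\leq 2^n$ \cite{Lang}. Over such a field, $R$-equivalence on $\overline{\cR}$ is therefore trivial for orientable surfaces of genus $g\geq 2^n$. In every genus $g\geq 2$, it is trivial over function fields of complex curves, and weak approximation holds over function fields of complex surfaces. Since $p$-adic fields and totally imaginary number fields have $u=4$, part (3) applies to them for $g\geq 4$.

Our last result needs no hypothesis on the field.

\begin{maintheorem}[Unramified cohomology]\label{mainthm:cohomology}
If $n\geq 1$ and $2^n\leq m-4$, then for every field $k$ the natural map
\begin{equation*}
H^n(k,\Z/2)\longrightarrow H^n_{\mathrm{nr}}\big(k(\cR(\Sigma))/k,\Z/2\big)
\end{equation*}
is an isomorphism.
\end{maintheorem}

\subsection{Outline}

In Section \ref{sec:polygons} we identify $\cR(\Sigma)$ birationally with a variety of polygons inscribed in the quadric $\SL_2$, with a chosen square root of each squared side length. In Section \ref{sec:polynomial} we encode such a polygon by a matrix polynomial $M$ and a scalar polynomial $u$, subject to one determinantal identity. Projection to the first column of $M$ gives the quadric bundle, and Theorem \ref{mainthm:normalform} is proved in Section \ref{sec:quadric}. Theorems \ref{mainthm:points} and \ref{mainthm:cohomology} are derived in Section \ref{sec:consequences}, and Section \ref{sec:conclusion} discusses what remains open.

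\section{Representations and inscribed polygons}\label{sec:polygons}

We regard the determinant as a quadratic form on $\Mat_2$, with bilinear form normalised by $\langle x,x\rangle=\det x$, so that $\SL_2$ is its unit sphere. All varieties carry their reduced structure.

\subsection{The variety of polygons}

\begin{definition}
For $m\geq 3$ and $\kappa,\varepsilon\in\{\pm1\}$, let $\cP=\cP_m^{\kappa,\varepsilon}$ be the variety of tuples
\begin{equation*}
(x_1,\dots,x_{m-1};\ell_1,\dots,\ell_m)\in\SL_2^{m-1}\times(\A^1\setminus\{0\})^m
\end{equation*}
which satisfy
\begin{equation*}
\det(x_i-x_{i-1})=\kappa\,\ell_i^2\qquad(1\leq i\leq m),
\end{equation*}
where $x_0=I$ and $x_m=\varepsilon I$.
\end{definition}

We write $y_i=x_{i-1}^{-1}x_i$. Since $y_1\cdots y_m=\varepsilon I$, any $m-1$ of the $y_i$ can be used as coordinates on $\SL_2^{m-1}$.

\begin{lemma}\label{lem:irreducible}
The variety $\cP$ is smooth and geometrically irreducible, of dimension $3m-3$.
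\end{lemma}

\begin{proof}
It is the finite \'etale cover of an open subset of $\SL_2^{m-1}$ obtained by extracting square roots of the functions $\kappa\det(x_i-x_{i-1})=\kappa(2-\Tr y_i)$. The divisor of $2-\Tr y$ on $\SL_2$ is the unipotent cone, which is reduced and geometrically irreducible. As $m\geq 3$, any two of the $y_i$ are independent coordinates, so the $m$ functions define distinct prime divisors. They are therefore independent modulo squares over $\overline{\Q}$, and the cover is geometrically connected.
\end{proof}

\begin{lemma}\label{lem:squares}
The assignment $D_i=(y_i-I)/\ell_i$ is an isomorphism from $\cP$ to the variety of tuples $(D_1,\dots,D_m)\in\Mat_2^m$ with
\begin{equation}\label{eq:squares}
\det D_i=\kappa,\qquad \Tr D_i\neq 0,\qquad (-\kappa)^mD_1^2\cdots D_m^2=\varepsilon I.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\SL_2$ with $2-\Tr y=\kappa\ell^2\neq0$ and put $D=(y-I)/\ell$. Then $\det D=\kappa$ and $\Tr D=-\kappa\ell$, and the Cayley--Hamilton theorem gives $D^2=(\Tr y-2)y/\ell^2=-\kappa y$.
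Conversely, if $\det D=\kappa$, then $y=-\kappa D^2$ lies in $\SL_2$ and satisfies $y-I=\ell D$ with $\ell=-\kappa\Tr D$. These two constructions are mutually inverse.
\end{proof}

\subsection{Comparison with representation varieties}

\begin{proposition}\label{prop:dictionary}
If $\Sigma$ is non-orientable, the trivial representation lies on a unique component of $\Hom(\pi_1(\Sigma),\SL_2)$, and this component is birational over $\Q$ to $\cP_m^{1,(-1)^m}$. If $\Sigma$ is orientable, then $\cR(\Sigma)$ is birational over $\Q$ to $\cP_m^{-1,1}$.
\end{proposition}

\begin{proof}
For $\kappa=1$ and $\varepsilon=(-1)^m$, the conditions \eqref{eq:squares} define an open neighbourhood of the trivial representation. The first claim thus follows from Lemmas \ref{lem:irreducible} and \ref{lem:squares}.

For the second claim we use the standard fact that an element of $\SL_2$ is inverted by a reflection. For $B\in\SL_2$ with $B_{21}\neq0$, the matrix
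\begin{equation*}
J_B=\begin{bmatrix}1&(B_{22}-B_{11})/B_{21}\\0&-1\end{bmatrix}
\end{equation*}
satisfies $J_B^2=I$ and $J_BBJ_B=B^{-1}$. Given also $A\in\SL_2$, set $D=AJ_B$ and $D'=D^{-1}B^{-1}$. Both have determinant $-1$, and
\begin{equation*}
D^2D'^2=DB^{-1}D^{-1}B^{-1}=ABA^{-1}B^{-1}.
\end{equation*}
The pair $(A,B)$ is recovered from $B=(DD')^{-1}$ and $A=DJ_B$. Applying this to each handle identifies an open subset of $\cR(\Sigma)$ with the open subset of $\cP_{m}^{-1,1}$ on which $(D_{2j-1}D_{2j})_{21}\neq0$ for $1\leq j\leq g$.

This subset is nonempty. Indeed, $(y_{2j-1},y_{2j})=(D_{2j-1}^2,D_{2j}^2)$ is dominant as a map to $\SL_2^2$, so $(D_{2j-1},D_{2j})$ has six-dimensional image and is dominant as a map to pairs of matrices of determinant $-1$. Since $\cR(\Sigma)$ is irreducible \cite{RBC}, the claim follows.
\end{proof}

\section{The polynomial model}\label{sec:polynomial}

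Let $\lambda$ be an indeterminate and write $\delta=\lambda(1-\lambda)$. For a polynomial $F$ in $\lambda$, we denote the coefficient of $\lambda^j$ by $F_{[j]}$.

\begin{definition}
For $j\geq0$, let $\cA_j$ be the variety of pairs $(M,u)$, where $M$ is a $2\times2$ matrix polynomial of degree at most $j$ and $u$ is a scalar polynomial of degree at most $j-1$, such that
\begin{equation}\label{eq:model}
M(0)=I,\qquad \det M+\kappa\,\delta\,u^2=1.
\end{equation}
Let $\cZ\subset\cA_m$ be the closed subvariety defined by $M(1)=\varepsilon I$.
\end{definition}

Thus $\cA_0$ is the single point $(I,0)$. A first side of a polygon gives the point $M=(1-\lambda)I+\lambda x_1$, $u=\ell_1$ of $\cA_1$. We will extend this to any number of sides.

\subsection{Adding and removing a side}

Introduce a second variable $z$ by
\begin{equation*}
\lambda=-\frac{(z-1)^2}{4z},\qquad\text{and put}\qquad \sigma=\frac{z-z^{-1}}{4},
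\end{equation*}
so that $\delta=-\sigma^2$ and $z^{\pm1}=1-2\lambda\pm2\sigma$. Separating the symmetric and antisymmetric parts under $z\mapsto z^{-1}$, every Laurent polynomial can be written uniquely as $f(z)=p(\lambda)+\sigma u(\lambda)$, and then
\begin{equation*}
f(z)f(z^{-1})=p^2+\delta u^2.
\end{equation*}
The exponents of $f$ lie in $[-j,j]$ if and only if $\deg p\leq j$ and $\deg u\leq j-1$. In that case, for $j\geq1$,
\begin{equation}\label{eq:extreme}
\text{the coefficient of $z^{\pm j}$ in $f$ is }(-4)^{-j}\big(p_{[j]}\mp u_{[j-1]}\big).
\end{equation}

Let $\mathbb{S}=\{e\in\Mat_2:\det e=\kappa\}$, and for $e\in\mathbb{S}$ let $s_e(x)=x-2\kappa\langle x,e\rangle e$ be the corresponding reflection of $\Mat_2$. Given $(M,u)\in\cA_j$, decompose $M=p\,e+M^\perp$ with $p=\kappa\langle M,e\rangle$ and $M^\perp$ orthogonal to $e$. With $f=p+\sigma u$, the second equation in \eqref{eq:model} reads
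\begin{equation}\label{eq:normequation}
\kappa f(z)f(z^{-1})=1-\det M^\perp.
\end{equation}
We define $T_e(M,u)=(\widetilde M,\widetilde u)$ by keeping $M^\perp$ and replacing $f$ with $z^{-1}f$. Explicitly, $\widetilde M=\widetilde p\,e+M^\perp$, where
\begin{equation}\label{eq:step}
\widetilde p=(1-2\lambda)p+2\delta u,\qquad \widetilde u=(1-2\lambda)u-2p.
\end{equation}
This preserves \eqref{eq:normequation}, and
\begin{equation}\label{eq:endpoints}
\widetilde M(0)=M(0),\qquad \widetilde M(1)=s_e(M(1)).
\end{equation}
In particular, $T_e$ maps $\cA_j$ to $\cA_{j+1}$.

\begin{lemma}\label{lem:peeling}
The morphism $\mathbb{S}\times\cA_j\to\cA_{j+1}$, $(e,(M,u))\mapsto T_e(M,u)$, is an isomorphism over the open subset of $\cA_{j+1}$ where $\widetilde u_{[j]}\neq0$. On this subset,
\begin{equation}\label{eq:recover}
e=\widetilde M_{[j+1]}/\widetilde u_{[j]}.
\end{equation}
\end{lemma}

\begin{proof}
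Suppose that $(\widetilde M,\widetilde u)=T_e(M,u)$. Since $z^{-1}f$ has no term in $z^{j+1}$, formula \eqref{eq:extreme} gives $\widetilde p_{[j+1]}=\widetilde u_{[j]}$. As $\deg M^\perp\leq j$, this yields \eqref{eq:recover}.

Conversely, take $(\widetilde M,\widetilde u)\in\cA_{j+1}$ with $\widetilde u_{[j]}\neq0$ and define $e$ by \eqref{eq:recover}. The coefficient of $\lambda^{2j+2}$ in \eqref{eq:model} shows that $\det e=\kappa$. In the decomposition $\widetilde M=\widetilde p\,e+M^\perp$ we have $\deg M^\perp\leq j$ and $\widetilde p_{[j+1]}=\widetilde u_{[j]}$. By \eqref{eq:extreme}, the lowest exponent of $\widetilde f=\widetilde p+\sigma\widetilde u$ is exactly $-j-1$, so the highest exponent of $\widetilde f(z^{-1})$ is exactly $j+1$. The right-hand side of \eqref{eq:normequation} has exponents at most $2j$, so the highest exponent of $\widetilde f(z)$ is at most $j-1$. Hence $f=z\widetilde f$ has exponents in $[-j,j]$, and together with $M^\perp$ it defines a point of $\cA_j$. This construction is a morphism, inverse to the given one.
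\end{proof}

\subsection{Closed polygons}

To a point of $\cP$ we attach the directions of its sides,
\begin{equation*}
e_i=(x_i-x_{i-1})/\ell_i\in\mathbb{S}.
\end{equation*}
Since $x_{i-1}$ and $x_i$ have the same norm, we have $x_i=s_{e_i}(x_{i-1})$ and $\ell_i=-2\kappa\langle x_{i-1},e_i\rangle$. In this way $\cP$ is identified with the open subset of
\begin{equation*}
\left\{(e_1,\dots,e_m)\in\mathbb{S}^m: s_{e_m}\cdots s_{e_1}(I)=\varepsilon I\right\}
\end{equation*}
on which all $\ell_i$ are nonzero. Let $\cP^\circ\subset\cP$ be the open subset where
\begin{equation*}
\langle e_i,e_{i+1}\rangle\neq-\kappa\qquad(1\leq i<m).
\end{equation*}
It is nonempty, because replacing $\ell_{i+1}$ by $-\ell_{i+1}$ changes the sign of $e_{i+1}$, so the conditions can be met one after the other.

\begin{proposition}\label{prop:immersion}
The map $\Phi(e_1,\dots,e_m)=T_{e_m}\cdots T_{e_1}(I,0)$ is an open immersion $\cP^\circ\to\cZ$, equivariant for conjugation by $\SL_2$.
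\end{proposition}

\begin{proof}
For arbitrary $(e_1,\dots,e_m)\in\mathbb{S}^m$, let $\nu_j$ be the coefficient of $\lambda^{j-1}$ in the polynomial $u$ obtained after $j$ steps. As in the proof of Lemma \ref{lem:peeling}, the coefficient of $\lambda^j$ in the corresponding matrix is $\nu_je_j$. Equation \eqref{eq:step} then gives
\begin{equation*}
\nu_1=-2\kappa\langle I,e_1\rangle,\qquad \nu_{j+1}=-2\nu_j\big(1+\kappa\langle e_j,e_{j+1}\rangle\big).
\end{equation*}
By Lemma \ref{lem:peeling} and induction, $\Phi$ is an open immersion from the subset $\{\nu_m\neq0\}$ of $\mathbb{S}^m$ into $\cA_m$. By \eqref{eq:endpoints}, the resulting matrix satisfies $M(1)=s_{e_m}\cdots s_{e_1}(I)$. So $\cP^\circ$ is an open subset of the preimage of $\cZ$, which proves the first claim. Conjugation fixes $I$ and preserves the bilinear form, which gives the second.
\end{proof}

We do not need $\cZ$ to be irreducible. The following lemma gives enough control over the component that comes from polygons.

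\begin{lemma}\label{lem:nonvanishing}
There is a geometric point $(M,u)$ of $\Phi(\cP^\circ)$ such that $M_{[m]}$ is invertible and $M(\lambda_0)\neq0$ for every value $\lambda_0$.
\end{lemma}

\begin{proof}
On $\Phi(\cP^\circ)$ we have $M_{[m]}=\nu_me_m$, which is invertible. For $(M,u)\in\cZ$, the matrices $M(0)$ and $M(1)$ are scalar, so
\begin{equation*}
M=rI+\delta Y,
\end{equation*}
with $r$ a scalar polynomial and $Y$ a traceless matrix polynomial of degree at most $m-2$. Equation \eqref{eq:model} becomes
\begin{equation*}
\big(r+\sqrt{\kappa}\,\sigma u\big)\big(r-\sqrt{\kappa}\,\sigma u\big)=1-\delta^2\det Y.
\end{equation*}
The right-hand side is a nonzero Laurent polynomial in $z$. The first factor on the left has exponents in $[-m,m]$, takes the value $1$ at $z=1$, and determines $r$ and $u$. For a given $Y$ there are only finitely many such factors. Hence $(M,u)\mapsto Y$ has finite fibres.

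The space of all $Y$ has dimension $3(m-1)=\dim\cP$, so $\Phi(\cP^\circ)$ dominates it. We can therefore choose a point for which the entries of $Y$ have no common zero. Then $M(\lambda_0)\neq0$ for $\lambda_0\neq0,1$, while $M(0)=I$ and $M(1)=\varepsilon I$.
\end{proof}

\section{The quadric bundle}\label{sec:quadric}

\subsection{Projection to the first column}

We write
\begin{equation*}
M=\begin{bmatrix}a&b\\c&d\end{bmatrix}.
\end{equation*}
Let $\cB\cong\A^{2m-2}$ be the space of pairs $(a,c)$ of polynomials of degree at most $m$ with
\begin{equation*}
a(0)=1,\qquad a(1)=\varepsilon,\qquad c(0)=c(1)=0,
\end{equation*}
and let $\pi:\cZ\to\cB$ be the projection to the first column. Denote by $\cB^\circ\subset\cB$ the open subset where $a$ has degree $m$, has simple roots, and is coprime to $c$.

\begin{proposition}\label{prop:quadric}
The map $(M,u)\mapsto(a,c,u)$ is an isomorphism from $\pi^{-1}(\cB^\circ)$ to the hypersurface $\cQ\subset\cB^\circ\times\A^m$ with equation
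\begin{equation}\label{eq:quadric}
\kappa\sum_{a(\alpha)=0}\frac{u(\alpha)^2}{a'(\alpha)c(\alpha)}=\sum_{a(\alpha)=0}\frac{1}{\alpha(1-\alpha)\,a'(\alpha)c(\alpha)}.
\end{equation}
The left-hand side is a nondegenerate quadratic form $Q(u)$ at every point of $\cB^\circ$, and the right-hand side is a nonzero function $f_0$ on $\cB^\circ$. The variety $\cQ$ is geometrically irreducible.
\end{proposition}

\begin{proof}
Fix $(a,c)\in\cB^\circ$. The linear map $(b,d)\mapsto ad-bc$ sends pairs of polynomials of degree at most $m$ to polynomials of degree at most $2m$. Its kernel is spanned by $(a,c)$, so by counting dimensions it is surjective. As $a(0)=1$, for every $u$ there is a unique solution of
\begin{equation}\label{eq:bezout}
ad-bc=1-\kappa\,\delta\,u^2,\qquad b(0)=0,
\end{equation}
and it depends regularly on $(a,c,u)$. Evaluating at $0$ and $1$ gives $d(0)=1$ and $d(1)=\varepsilon$. Thus the only remaining condition for a point of $\cZ$ is $b(1)=0$.

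The rational function $b/(\delta a)$ is $O(\lambda^{-2})$ at infinity, so its finite residues sum to zero. It is regular at $0$, and its residue at $1$ is $-\varepsilon b(1)$. At a root $\alpha$ of $a$, equation \eqref{eq:bezout} gives $b(\alpha)=(\kappa\,\delta(\alpha)u(\alpha)^2-1)/c(\alpha)$. Therefore
\begin{equation*}
\varepsilon\,b(1)=\sum_{a(\alpha)=0}\frac{\kappa\,\delta(\alpha)u(\alpha)^2-1}{\delta(\alpha)\,a'(\alpha)c(\alpha)}=Q(u)-f_0,
\end{equation*}
which proves the first claim.

The $m$ values $u(\alpha)$ are linear coordinates on the space of polynomials of degree at most $m-1$, so $Q$ is nondegenerate. Next, fix $a$ and write $c=\delta c_1$, where $c_1$ is an arbitrary polynomial of degree at most $m-2$. Since $m\geq3$, the linear forms $c_1\mapsto c_1(\alpha)$ are pairwise non-proportional. So $f_0$ has a pole along each hyperplane $c_1(\alpha)=0$, and $f_0\neq0$.

Finally, the fibres of $\cQ\to\cB^\circ$ are geometrically irreducible of dimension $m-1$, because $Q$ has rank $m\geq3$. Every component of the hypersurface $\cQ$ therefore dominates $\cB^\circ$, and there is only one.
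\end{proof}

The form $Q$ is a version of the classical B\'ezoutian of $a$ and $c$. For its role as an invariant of rational functions, see \cite{Cazanave}.

\begin{proposition}\label{prop:birational}
The varieties $\cP$ and $\cQ$ are birational over $\Q$.
\end{proposition}

\begin{proof}
Both $\Phi(\cP^\circ)$ and $\pi^{-1}(\cB^\circ)$ are geometrically irreducible open subsets of $\cZ$, so it suffices to find a common geometric point.

Take $(M,u)$ as in Lemma \ref{lem:nonvanishing}. The polynomial $\det M$ has finitely many zeros, and at each of them the kernel of $M$ is a line. For a general vector $v$, the two entries of $Mv$, regarded as binary forms of degree $m$, thus have no common zero on $\PP^1$. They span a pencil without base points, whose general member has $m$ distinct finite roots. Choose a covector $v^*$ with $v^*v=1$ such that $v^*Mv$ is such a member, and complete $v$ to a unimodular basis by a vector in $\ker v^*$. In this basis the first column of $M$ lies in $\cB^\circ$. Since $\Phi(\cP^\circ)$ is stable under conjugation, we are done.
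\end{proof}

\subsection{Diagonalisation}

\begin{proof}[Proof of Theorem \ref{mainthm:normalform}]
By Propositions \ref{prop:dictionary} and \ref{prop:birational}, the variety $\cR(\Sigma)$ is birational to $\cQ$ for the appropriate signs $\kappa,\varepsilon$. We show that $Q$ contains a generic Hankel form of rank $N=m-2$.

Restrict to the open subset of $\cB^\circ$ where $c=\delta c_1$ has degree $m$ and simple roots. For each root $\gamma$ of $c_1$ put
\begin{equation*}
\omega_\gamma=-\frac{\kappa\,\delta(\gamma)}{a(\gamma)c_1'(\gamma)}\neq0,\qquad\text{and let}\qquad \mu_j=\sum_{c_1(\gamma)=0}\omega_\gamma\gamma^j\quad(j\geq0).
\end{equation*}
The $\mu_j$ are rational functions on $\cB$, defined over $\Q$. Let $v$ be a polynomial of degree at most $N-1$ and take $u=\delta v$. The function $u^2/(ac)=\delta v^2/(ac_1)$ is $O(\lambda^{-2})$, so the residue theorem gives
\begin{equation}\label{eq:hankel}
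Q(\delta v)=\sum_\gamma\omega_\gamma v(\gamma)^2=\sum_{0\leq i,j<N}\mu_{i+j}\,v_{[i]}v_{[j]}.
\end{equation}

We claim that the $2m-2$ functions
\begin{equation}\label{eq:coordinates}
\mu_0,\dots,\mu_{2N-1},\quad a_{[m]},\quad c_{[m]}
\end{equation}
are birational coordinates on $\cB$. The rational function
\begin{equation*}
\sum_\gamma\frac{\omega_\gamma}{\lambda-\gamma}=\sum_{j\geq0}\mu_j\lambda^{-j-1}
\end{equation*}
is determined by $\mu_0,\dots,\mu_{2N-1}$, since a nonzero difference of two such functions has at most $2N$ poles and cannot vanish to order $2N+1$ at infinity. It determines the roots $\gamma$ and the weights $\omega_\gamma$. Together with $c_{[m]}$, these determine $c$ and then the values $a(\gamma)$. Along with $a(0)$, $a(1)$ and $a_{[m]}$, these values determine $a$. So \eqref{eq:coordinates} defines a generically injective map between affine spaces of the same dimension, which is birational in characteristic zero.

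For $1\leq j\leq N$, let $\Delta_j=\det(\mu_{i+l})_{0\leq i,l<j}$ and $h_j=\Delta_j/\Delta_{j-1}$, where $\Delta_0=1$. By Jacobi's formula, the form \eqref{eq:hankel} is equivalent to $h_1v_1^2+\dots+h_Nv_N^2$. Moreover, $h_j-\mu_{2j-2}$ is a rational function of $\mu_0,\dots,\mu_{2j-3}$. We may therefore replace $\mu_0,\mu_2,\dots,\mu_{2N-2}$ in \eqref{eq:coordinates} by $h_1,\dots,h_N$, and we call the other $m$ coordinates $t_1,\dots,t_m$. The orthogonal complement of \eqref{eq:hankel} in $Q$ is a nondegenerate binary form. Diagonalising it gives \eqref{eq:normalform}.

Finally, two distinct surfaces with the same Euler characteristic have $m$ even, and correspond to $\cP_m^{-1,1}$ and $\cP_m^{1,1}$. These are isomorphic over $\Q(\sqrt{-1})$, through $\ell_i\mapsto\sqrt{-1}\,\ell_i$.
\end{proof}

\section{Rational points and unramified cohomology}\label{sec:consequences}

Keep the notation $N=m-2$. Let $\Omega\subset\A^N\times\A^m$ be a dense open subset, defined over $\Q$, on which the $h_i$ and $f_0,f_1,f_2$ are regular and invertible. Let $\cU\to\Omega$ be the family of smooth affine quadrics \eqref{eq:normalform}. By Theorem \ref{mainthm:normalform}, we may take $\overline{\cR}$ to be a smooth projective compactification of $\cU$. For any other model, the proofs of parts (1) and (2) of Theorem \ref{mainthm:points} are unchanged. Part (3) then holds on a dense open subset common to both models, by birational invariance of $R$-equivalence.

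\subsection{Approximation}

The first two parts of Theorem \ref{mainthm:points} follow from the elementary case of the fibration method, compare \cite{CTSSD}.

\begin{proof}[Proof of Theorem \ref{mainthm:points}, parts (1) and (2)]
Suppose that $u(k)\leq m$, and take points $P_v\in\overline{\cR}(k_v)$ for $v\in S$. By smoothness we may move them slightly into $\cU(k_v)$. Choose a point $\beta\in\Omega(k)$ close to all of their images. By the implicit function theorem, the fibre $\cU_\beta$ has $k_v$-points close to the $P_v$. The projective closure of this fibre is a smooth quadric in $m+1$ variables. It is isotropic by hypothesis, hence $k$-rational, and so it satisfies weak approximation. This proves (1).

Now suppose that $u(k(t))\leq m$, and let $P_1,\dots,P_r\in\overline{\cR}(k)$. Choose distinct $\tau_1,\dots,\tau_r\in k$. The points of $\overline{\cR}$ over $k(\!(t-\tau_i)\!)$ which reduce to $P_i$ form a nonempty open set. By (1), applied to $k(t)$, some $k(t)$-point lies in all of these sets. It extends to a morphism $\PP^1_k\to\overline{\cR}_k$ sending $\tau_i$ to $P_i$.
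\end{proof}

\subsection{Changing one coefficient at a time}

For part (3) we use the independence of the $h_i$. This is what allows a hypothesis on $k$ in place of one on $k(t)$.

\begin{proof}[Proof of Theorem \ref{mainthm:points}, part (3)]
By hypothesis, every quadratic form over $k$ in $N-1$ variables is isotropic. Let $\Omega'\subset\A^N$ be the image of $\Omega$, which is open. Over every $h\in\Omega'(k)$ there is a point of $\cU(k)$, because a nondegenerate isotropic form represents every scalar.

First let $P,P'\in\cU(k)$ have the same coordinates $h_i$ for all $i$ other than one index $j$. Let $W\subset\cU_k$ be the subvariety obtained by fixing these $N-1$ coordinates. It is smooth and geometrically irreducible, being a family of smooth quadrics over an open subset of an affine space. On $W$ the form $\sum_{i\neq j}h_iv_i^2$ has constant coefficients and splits off a hyperbolic plane. After a linear change of variables, the equation of $W$ thus has the shape $XX'=F$, with $F$ independent of $X$ and $X'$. Hence $W$ is $k$-rational. Choose a smooth projective compactification of $W$ which maps to $\overline{\cR}_k$. All of its $k$-points are $R$-equivalent by \cite[Prop.~10]{CTS}, so $P$ and $P'$ are $R$-equivalent on $\overline{\cR}_k$.

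Now let $P,P'\in\cU(k)$ be arbitrary, lying over $h,h'\in\Omega'(k)$. The set of $h''\in\A^N$ such that
\begin{equation*}
(h''_1,\dots,h''_j,h_{j+1},\dots,h_N)\in\Omega'\qquad(0\leq j\leq N)
\end{equation*}
is open and contains $h$. The same holds with $h'$ in place of $h$, so there is a $k$-point $h''$ in both sets. This gives a chain in $\Omega'(k)$ from $h$ to $h'$, through $h''$, in which consecutive terms differ in at most one coordinate. Lifting each term to $\cU(k)$ and applying the previous paragraph finishes the proof.
\end{proof}

\subsection{Unramified cohomology}

We use two known facts.

\begin{enumerate}
\item[(a)] Let $X$ be a smooth projective geometrically integral variety over $k$. A class $\xi\in H^n_{\mathrm{nr}}(k(X)/k,\Z/2)$ has a value $\xi(P)\in H^n(L,\Z/2)$ at each point $P\in X(L)$, for every extension $L/k$. These values are compatible with field extensions, and the value at the generic point is $\xi$. They depend only on the class of $P$ in $\operatorname{CH}_0(X_L)$, and hence only on its $R$-equivalence class \cite{Merkurjev08}.
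\item[(b)] If $q$ is a nondegenerate quadratic form of dimension greater than $2^n$ over a field $L$ of characteristic zero, then $H^n(L,\Z/2)\to H^n(L(q),\Z/2)$ is injective. This is due to Orlov, Vishik and Voevodsky \cite[Sec.~4]{OVV}, together with the Milnor conjecture \cite{Voevodsky}.
\end{enumerate}

We combine these with Merkurjev's method of lowering the $u$-invariant by a tower of function fields of quadrics \cite{Merkurjev91}.

\begin{proof}[Proof of Theorem \ref{mainthm:cohomology}]
The points of $\Omega(\Q)$ at which $-h_1h_2$ is a square are Zariski dense, and the fibres over them have rational points. Fix $P_0\in\cU(\Q)$. Evaluation at $P_0$ shows that the map in the theorem is injective. It remains to prove that an unramified class $\xi$ with $\xi(P_0)=0$ vanishes.

Let $K_0=k(\cR(\Sigma))$. Define $K_{i+1}$ to be the free compositum over $K_i$ of the function fields of the quadrics of all nondegenerate forms over $K_i$ of dimension greater than $2^n$. Let $K$ be the union of the $K_i$. Every form over $K$ is defined over some $K_i$, so
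\begin{equation*}
u(K)\leq2^n\leq m-4.
\end{equation*}
By (b), and since Galois cohomology commutes with directed unions of fields, the restriction $H^n(K_0,\Z/2)\to H^n(K,\Z/2)$ is injective.

The generic point defines a point $\eta\in\cU(K)$. By Theorem \ref{mainthm:points}(3), it is $R$-equivalent to $P_0$ over $K$. By (a), the restriction of $\xi$ to $K$ equals $\xi(\eta)=\xi(P_0)=0$. Hence $\xi=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reduced the birational geometry of the $\SL_2$ representation variety of a closed surface to the single equation \eqref{eq:quadric}. The $m$ square roots attached to the sides of a polygon are absorbed into one polynomial $u$, and this produces a quadric whose dimension grows with the genus.

The question of stable rationality in Problem \ref{main:problem} remains unanswered. The generic quadric has $m+1$ variables over a field of transcendence degree $2m-2$, far outside the range in which the Tsen--Lang theorem provides a rational section. For an orientable surface of genus $g\geq3$, our results do restrict where an obstruction could lie. Nontrivial $R$-equivalence over an extension of $\C$ requires transcendence degree greater than $\log_2g$, and a nonconstant unramified class modulo $2$ must have degree greater than $\log_2(2g-4)$.

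\end{document}
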